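\documentclass[10pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\real}{\mathbb R}
\newcommand{\zahl}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\,d}
\newcommand{\form}{\mathfrak{q}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}

\title{\textbf{A short proof of the magnetic Hardy inequality in a waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ekholm and Kova\v r\'{\i}k showed that any non-trivial magnetic field in a
straight planar waveguide produces a Hardy inequality at the threshold of the
spectrum. We derive this inequality directly from the one-dimensional Hardy
inequality, the sine expansion and the Cauchy--Schwarz inequality. The constant
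is an explicit average over the fluxes through rectangles. Its behavior for weak
fields, the Aharonov--Bohm case, and the stability of the spectrum under small
deformations and small bending follow in a few lines each.
\end{abstract}

\section{Introduction}

A straight quantum waveguide acquires a bound state as soon as it is bent,
\cite{ES}, \cite{DE}, or locally enlarged, \cite{BGRS}, however slightly. The
reason is that the Dirichlet Laplacian in the strip $\Omega=\real\times(0,\pi)$
admits no Hardy inequality at its threshold $1$. Laptev and Weidl \cite{LW} found
that a magnetic field removes the analogous obstruction in the plane. For the
strip this was done by Ekholm and Kova\v r\'{\i}k \cite{EK}, who proved that
\begin{equation}\label{intro}
c\int_\Omega\frac{|u|^2}{1+x^2}\D x\D y\ \le\
\form_A[u]:=\int_\Omega\left(|(-\ii\nabla+A)u|^2-|u|^2\right)\D x\D y
\end{equation}
with some $c>0$, provided that $B=\curl A$ does not vanish identically in
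$\Omega$. They concluded that small local perturbations of the geometry create no
eigenvalues below the threshold, see also \cite{BEK}.

The proof in \cite{EK} starts with an estimate on a disc, obtained in polar
coordinates, and spreads it over the strip by means of three cut-off functions
and the diamagnetic inequality. The simplest proof known to us is that of
Krej\v ci\v r\'{\i}k and Raymond \cite[Theorem 2.8]{KR}, which works in every
dimension. It introduces the lowest eigenvalue of a bounded piece of the
waveguide with Neumann conditions on the cuts. A strict form of the diamagnetic
inequality shows that this eigenvalue lies above the threshold, and a
localization argument leads from there to (\ref{intro}). The constant is
expressed through the eigenvalue, so that weak fields call for an additional
perturbation argument. The same passage from a local to a global inequality is
used for twisted waveguides, \cite{EKK}.

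Our aim is to prove (\ref{intro}) with no local inequality as an intermediate
step. On a single line a vector potential can be removed by a phase factor. The
horizontal part of $\form_A[u]$ therefore bounds the distance from $u$ to the
functions which are, up to one phase, independent of $x$. The vertical part bounds
the distance from $u$ to the functions which are, up to another phase, a multiple
of $\sin y$ on each cross-section. The magnetic flux forces a positive angle
between these two subspaces, so a function close to both of them is small. No
cut-off function, compactness, auxiliary eigenvalue problem or diamagnetic
inequality is involved. In contrast to \cite{KR}, the argument makes essential use
of the fact that the cross-section is one-dimensional.

The individual tools are classical. The inequality for two projections in Step 4
below belongs to the elementary theory of two subspaces, \cite{Ha}. The double
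application of the Cauchy--Schwarz inequality in Step 3 is the standard estimate
for the box norm in combinatorics, \cite{G}. Lower bounds for eigenvalues in terms
of holonomy appear for instance in \cite{BBC}, and a related comparison of slices
along two directions is made in \cite[Remark 4.11]{KPPS}. What we add is the
observation that these two subspaces give (\ref{intro}) at once, together with
the resulting formula for the constant.

Section 2 lists the results. Section 3 contains the complete proof of
(\ref{intro}) and the weak field asymptotics. The remaining sections are
applications: deformed and curved waveguides in Section 4, and the Aharonov--Bohm
field in Section 5.

\section{The main results}

The explicit constants are left to the later sections. The principal statement is
the following one, which contains \cite[Theorem 3.1 and Corollary 3.2]{EK}.

\vspace{2mm}

\noindent{\bf Theorem 3.1 and Corollary 3.2.} {\em Let $B$ be a real-valued
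continuous field, not identically zero in $\Omega$, and let $A$ be any vector
potential for $B$. Then {\rm(\ref{intro})} holds for all $u\in H^1_0(\Omega)$ with
a constant $c>0$. For the field $\alpha B$ the constant is at least a fixed
positive multiple of $\alpha^2$ as $\alpha\to0$.}

\vspace{2mm}

For an Aharonov--Bohm field the weight may be taken singular, as in
\cite[Theorem 7.1]{EK}.

\vspace{2mm}

\noindent{\bf Theorem 5.1.} {\em Suppose that near a point $(0,y_0)\in\Omega$ the
potential $A$ is an Aharonov--Bohm potential with flux $2\pi\Phi$,
$\Phi\notin\zahl$. Then {\rm(\ref{intro})} holds with $c>0$ and with $1+x^2$
replaced by $x^2+(y-y_0)^2$.}

\vspace{2mm}

Finally, let $M_\lambda$ be the magnetic Schr\"odinger operator in a waveguide
obtained from $\Omega$ by a local enlargement or a local bending of size
$\lambda$. The field is either compactly supported and non-trivial in $\Omega$, or
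an Aharonov--Bohm field as above. We recover
\cite[Theorems 5.1, 6.1, 7.4 and 7.5]{EK}.

\vspace{2mm}

\noindent{\bf Theorems 4.1 and 5.2.} {\em For all sufficiently small $\lambda$ the
spectrum of $M_\lambda$ is $[1,\infty)$.}

\vspace{2mm}

For a weak compactly supported field $\alpha B$ the admissible range of $\lambda$
has length at least of order $\alpha^2$, Corollary \ref{weakstab}. A trial function
argument in \cite[Theorem 5.3]{EK}, which we do not repeat, shows that for
enlargements this order cannot be improved.

\section{A Hardy-type inequality}

Let $A=(a_1,a_2)\in L^1_{\loc}(\Omega)$ be real-valued. For almost every
$(x,y)\in\Omega$ we can define
\begin{equation}
\theta_1(x,y)=\int_0^x a_1(s,y)\D s,\qquad
\theta_2(x,y)=\int_{\pi/2}^y a_2(x,t)\D t,\qquad \phi=\theta_2-\theta_1 .
\end{equation}
The function
\begin{equation}\label{F}
F(x,x',y,y')=\phi(x,y)-\phi(x,y')-\phi(x',y)+\phi(x',y')
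\end{equation}
is the circulation of $A$ around the rectangle with abscissas $x,x'$ and ordinates
$y,y'$. If $B=\curl A$ is continuous, then by Stokes' formula
\begin{equation}\label{stokes}
F(x,x',y,y')=\int_{x'}^x\int_{y'}^y B(s,t)\D t\D s .
\end{equation}
(If $A$ is not differentiable, mollification gives (\ref{stokes}) almost
everywhere, which is all we need.) We average over rectangles with respect to the
probability measure $P=\mu\otimes\mu\otimes\nu\otimes\nu$, where
\begin{equation}
d\mu(x)=\frac{dx}{\pi(1+x^2)}\ \text{ on }\real,\qquad
d\nu(y)=\frac2\pi\sin^2y\D y\ \text{ on }(0,\pi),
\end{equation}
and put
\begin{equation}\label{delta}
\delta(A)=\int(1-\cos F)\D P .
\end{equation}

\begin{theorem}\label{main}
For every real-valued $A\in L^1_{\loc}(\Omega)$ and every $u\in H^1_0(\Omega)$,
\begin{equation}\label{hardy}
c_H\int_\Omega\frac{|u|^2}{1+x^2}\D x\D y\ \le\ \form_A[u],
\qquad c_H=\frac{\delta(A)}{16}.
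\end{equation}
If $B=\curl A$ is continuous and $B\not\equiv0$ in $\Omega$, then $c_H>0$.
\end{theorem}

\begin{proof}
We may assume that $\form_A[u]$ is finite. Let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to the space $L^2(\Omega,(1+x^2)^{-1}dx\,dy)$.
Since $(1+x^2)^{-1}\sin^2y\D x\D y=\frac{\pi^2}2\D\mu\D\nu$, the sets
\[
X=\big\{e^{-\ii\theta_1}g(y)\sin y:\ g\in L^2(\nu)\big\},\qquad
Y=\big\{e^{-\ii\theta_2}h(x)\sin y:\ h\in L^2(\mu)\big\}
\]
are closed subspaces of it. Let $\xi$ and $\eta$ be the orthogonal projections of
$u$ onto $X$ and $Y$. Write $D_1=-\ii\partial_x+a_1$, $D_2=-\ii\partial_y+a_2$ and
$w_j=e^{\ii\theta_j}u$, so that $|\partial_xw_1|=|D_1u|$ and
$|\partial_yw_2|=|D_2u|$.

\medskip\noindent{\em Step 1: horizontal lines.}
Hardy's inequality \cite[Theorem 327]{HLP}, used on both half-lines, states that
$\int_\real x^{-2}|w(x)-w(0)|^2dx\le4\int_\real|w'|^2dx$ for every locally
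absolutely continuous $w$. We apply it to $w_1(\cdot,y)$ and integrate over $y$.
This gives
\begin{equation}\label{step1}
\|u-\xi\|^2\le\big\|u-e^{-\ii\theta_1}u(0,y)\big\|^2
\le4\int_\Omega|D_1u|^2\D x\D y .
\end{equation}

\noindent{\em Step 2: vertical lines.}
For almost every $x$ the function $w_2(x,\cdot)$ has a square integrable derivative
and vanishes at $0$ and $\pi$. Expand it as $\sum_{n\ge1}h_n(x)\sin ny$. As
$n^2-1\ge3$ for $n\ge2$, Parseval's identity yields
\begin{equation}\label{slice}
3\int_0^\pi|w_2-h_1(x)\sin y|^2\D y\le\int_0^\pi\left(|D_2u|^2-|u|^2\right)\D y ,
\end{equation}
and integration over $x$ gives
\begin{equation}\label{step2}
3\|u-\eta\|^2\le3\big\|u-e^{-\ii\theta_2}h_1(x)\sin y\big\|^2
\le\int_\Omega\left(|D_2u|^2-|u|^2\right)\D x\D y .
\end{equation}

\noindent{\em Step 3: the angle between $X$ and $Y$.}
Let $k(y,y')=\int e^{\ii\phi(x,y)-\ii\phi(x,y')}d\mu(x)$. By (\ref{F}),
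\begin{equation}\label{k}
\iint|k|^2\D\nu\D\nu=\int e^{\ii F}dP=\int\cos F\D P=1-\delta(A).
\end{equation}
For unit vectors $g\in L^2(\nu)$ and $h\in L^2(\mu)$ we use the Cauchy--Schwarz
inequality first in $x$ and then in $(y,y')$:
\begin{align*}
\Big|\iint e^{\ii\phi}g\,\overline h\D\mu\D\nu\Big|^2
&\le\int\Big|\int e^{\ii\phi(x,y)}g(y)\D\nu(y)\Big|^2d\mu(x)\\
&=\iint k(y,y')\,g(y)\overline{g(y')}\D\nu(y)\D\nu(y')\ \le\ (1-\delta(A))^{1/2}.
\end{align*}
Thus $|\langle\xi,\eta\rangle|\le\kappa\|\xi\|\,\|\eta\|$, where
$\kappa=(1-\delta(A))^{1/4}\le1-\delta(A)/4$.

\medskip\noindent{\em Step 4: conclusion.}
For $S=\|\xi\|^2+\|\eta\|^2$ we have, by Step 3,
\[
S^2=\langle u,\xi+\eta\rangle^2\le\|u\|^2\|\xi+\eta\|^2\le(1+\kappa)\,S\,\|u\|^2 ,
\]
that is, $S\le(1+\kappa)\|u\|^2$. Now (\ref{step1}) and (\ref{step2}) imply
\[
4\,\form_A[u]\ \ge\ \|u-\xi\|^2+\|u-\eta\|^2\ =\ 2\|u\|^2-S\ \ge\
(1-\kappa)\|u\|^2\ \ge\ \frac{\delta(A)}4\,\|u\|^2,
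\]
which is (\ref{hardy}). Finally, if $B$ is non-zero at some point of $\Omega$, then
(\ref{stokes}) shows that $0<|F|<2\pi$ for all small non-degenerate rectangles
near that point. These form a set of positive $P$-measure, so $\delta(A)>0$.
\end{proof}

Weak fields require no new work, because $F$ is linear in $A$.

\begin{corollary}\label{weak}
Let $B$ be continuous and $B\not\equiv0$ in $\Omega$. For the field $\alpha B$ the
constant in {\rm(\ref{hardy})} satisfies
\begin{equation}
\liminf_{\alpha\to0}\frac{c_H}{\alpha^2}\ \ge\ \frac1{32}\int F^2\D P\ >\ 0,
\end{equation}
where $F$ corresponds to $B$. If moreover $B\in L^1(\Omega)$, then
$c_H=\frac{\alpha^2}{32}\int F^2dP+\mathcal O(\alpha^4)$.
\end{corollary}

\begin{proof}
We have $16\,c_H=\int(1-\cos\alpha F)\D P$. The first claim is Fatou's lemma. The
second is Taylor's formula, since $F$ is then bounded.
\end{proof}

\section{Locally deformed and curved waveguides}

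The two types of waveguide can be treated together. In both cases
$\Omega_\lambda=T_\lambda(\Omega)$ with a small parameter $\lambda\ge0$. A locally
deformed waveguide is given by a non-negative $f\in C^1_0(\real)$ and
\begin{equation}
T_\lambda(x,y)=\big(x,\,(1+\lambda f(x))\,y\big).
\end{equation}
A curved waveguide with curvature $\lambda\gamma$, where $\gamma\in C^1_0(\real)$,
is given by
\begin{equation}
T_\lambda(x,y)=\int_0^x\big(\cos\tau(s),\sin\tau(s)\big)\D s
+y\,\big(-\sin\tau(x),\cos\tau(x)\big),
\qquad\tau(x)=-\lambda\int_0^x\gamma(s)\D s,
\end{equation}
and is assumed not to intersect itself. For small $\lambda$ the map
$T_\lambda:\Omega\to\Omega_\lambda$ is a $C^1$ diffeomorphism, and
$T_\lambda\to\mathrm{id}$ in $C^1$ on compact sets as $\lambda\to0$. Let
$J_\lambda$ be its Jacobian matrix and $G_\lambda=J_\lambda^{\top}J_\lambda$. If
$f$, respectively $\gamma$, is supported in $(-L,L)$, then $T_\lambda$ is a rigid
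motion on each of the half strips $\pm x>L$, and
\begin{equation}\label{metric}
G_\lambda=I\ \text{ for }|x|>L,\qquad
G_\lambda=I+\mathcal O(\lambda)\ \text{ uniformly in }\Omega .
\end{equation}

Let $A\in C^1(\real^2)$ be a vector potential whose field $B$ has compact support
and is not identically zero in $\Omega$. By $M_\lambda$ we denote the Friedrichs
extension of $(-\ii\nabla+A)^2$ from $C_0^\infty(\Omega_\lambda)$.

\begin{theorem}\label{stab}
There is $\lambda_0>0$ such that $\sigma(M_\lambda)=[1,\infty)$ for
$0\le\lambda<\lambda_0$. In particular, $M_\lambda$ has no discrete spectrum.
\end{theorem}

\begin{proof}
Given $\psi\in C_0^\infty(\Omega_\lambda)$, put $u=\psi\circ T_\lambda$,
$A_\lambda=J_\lambda^\top(A\circ T_\lambda)$ and $\zeta=(-\ii\nabla+A_\lambda)u$.
By the chain rule and (\ref{metric}),
\begin{align}
\int_{\Omega_\lambda}\left(|(-\ii\nabla+A)\psi|^2-|\psi|^2\right)
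&=\int_\Omega\left(G_\lambda^{-1}\zeta\cdot\overline\zeta-|u|^2\right)
\sqrt{\det G_\lambda}\nonumber\\
&\ge\form_{A_\lambda}[u]-C\lambda\int_{|x|<L}\left(|\zeta|^2+|u|^2\right),
\label{pullback}
\end{align}
where $C$ depends only on $f$ or $\gamma$. Every cross-section makes a non-negative
contribution to $\form_{A_\lambda}[u]$, see (\ref{slice}). Hence
\[
\int_{|x|<L}\left(|\zeta|^2+|u|^2\right)\le\form_{A_\lambda}[u]+2\int_{|x|<L}|u|^2
\le\frac{33(1+L^2)}{\delta(A_\lambda)}\,\form_{A_\lambda}[u],
\]
by Theorem \ref{main} and the bound $\delta\le1$ contained in (\ref{k}). It follows
that $M_\lambda\ge1$ whenever
\begin{equation}\label{criterion}
33\,C(1+L^2)\,\lambda<\delta(A_\lambda).
\end{equation}
As $\lambda\to0$ we have $A_\lambda\to A$ locally uniformly, so the circulations
$F_\lambda$ of $A_\lambda$ converge to $F$ pointwise. By dominated convergence
$\delta(A_\lambda)\to\delta(A)>0$, and (\ref{criterion}) holds for small $\lambda$.

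It remains to see that $1+m^2\in\sigma(M_\lambda)$ for every $m\in\real$. For large
$x$ the map $T_\lambda$ is a rigid motion and the field vanishes, so
$A_\lambda=\nabla\chi$ on a half strip. Fix $0\ne\rho\in C_0^\infty(1,2)$ and
define $\psi_n$, for large $n$, by
\[
\psi_n\circ T_\lambda=n^{-1/2}\rho(x/n)\,e^{\ii mx-\ii\chi}\sin y .
\]
These functions lie in the domain of $M_\lambda$ and have the same non-zero norm,
while the norm of $(M_\lambda-1-m^2)\psi_n$ is $\mathcal O(1/n)$.
\end{proof}

\begin{corollary}\label{weakstab}
There is $c>0$ such that for the field $\alpha B$, with $\alpha\neq0$ small enough,
Theorem {\rm\ref{stab}} holds with $\lambda_0=c\,\alpha^2$.
\end{corollary}

\begin{proof}
Fatou's lemma gives
$\liminf\alpha^{-2}\delta(\alpha A_\lambda)\ge\frac12\int F^2dP>0$ as
$(\alpha,\lambda)\to(0,0)$. The constant $C$ in (\ref{criterion}) does not depend on
$\alpha$, and the claim follows.
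\end{proof}

\section{Aharonov--Bohm field}

Let $p=(0,y_0)\in\Omega$, let $(r,\omega)$ be polar coordinates about $p$, and for
$\Phi\in\real\setminus\zahl$ set
\begin{equation}
A_\Phi(x,y)=\frac{\Phi}{r^2}\,(y_0-y,\,x),\qquad\Psi=\dist(\Phi,\zahl).
\end{equation}
This potential is locally integrable, so Theorem \ref{main} applies to it as it
stands. Its circulation is $\pm2\pi\Phi$ around rectangles which enclose $p$, and
zero around the others. Consequently
\begin{equation}\label{deltaAB}
\delta(A_\Phi)=2\,\nu\big((0,y_0)\big)\,\nu\big((y_0,\pi)\big)\sin^2\pi\Phi>0 .
\end{equation}

\subsection{A Hardy-type inequality}

To obtain a weight which is singular at $p$ we add the estimate on circles from
\cite{LW}, as is done in \cite{EK}. Fix a disc $\ball$ with center $p$ and radius
$R$ whose closure lies in $\Omega$. Let $s>0$ be the infimum of $\sin y$ over
$\ball$, and let $P_0>0$ be the $P$-measure of the set of rectangles in $\ball$
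which enclose $p$. The space $H^1_{0,A}(\Omega\setminus\{p\})$ is the completion of
$C_0^\infty(\Omega\setminus\{p\})$ in the norm
$\big(\int_\Omega|(-\ii\nabla+A)u|^2+|u|^2\big)^{1/2}$.

\begin{theorem}\label{AB}
Let $A\in L^2_{\loc}(\Omega\setminus\{p\})$ be real-valued and equal to $A_\Phi$ in
$\ball$. Then for all $u\in H^1_{0,A}(\Omega\setminus\{p\})$,
\begin{equation}
c_{AB}\int_\Omega\frac{|u|^2\D x\D y}{x^2+(y-y_0)^2}\ \le\ \form_A[u],\qquad
c_{AB}=\Psi^2\left(\frac1{s^2}+\frac{2(1+R^{-2})}{P_0}\right)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
By Fatou's lemma it suffices to consider $u\in C_0^\infty(\Omega\setminus\{p\})$. We
have $\delta(A)\ge2P_0\sin^2\pi\Phi\ge8P_0\Psi^2$, and $1+x^2\le(1+R^{-2})r^2$
outside $\ball$. Theorem \ref{main} therefore gives
\begin{equation}\label{outside}
\Psi^2\int_{\Omega\setminus\ball}\frac{|u|^2}{r^2}\le
\frac{2(1+R^{-2})}{P_0}\,\form_A[u].
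\end{equation}
For the disc, write $u=v\sin y$. Then
\[
|(-\ii\nabla+A)u|^2-|u|^2
=|(-\ii\nabla+A)v|^2\sin^2y+\partial_y\big(|v|^2\sin y\cos y\big),
\]
and the last term integrates to zero. Keeping only the angular derivative in
$\ball$ and expanding $v$ in $e^{\ii n\omega}$, where $|n+\Phi|\ge\Psi$, we find
\begin{equation}\label{inside}
\form_A[u]\ge s^2\int_\ball\frac{|(-\ii\partial_\omega+\Phi)v|^2}{r^2}
\ge s^2\Psi^2\int_\ball\frac{|v|^2}{r^2}
\ge s^2\Psi^2\int_\ball\frac{|u|^2}{r^2}.
\end{equation}
The theorem follows from (\ref{outside}) and (\ref{inside}).
\end{proof}

\subsection{Locally deformed and curved waveguides}

Let $\Omega_\lambda$ be either of the waveguides of Section 4, and let $M_\lambda$
now be the Friedrichs extension of $(-\ii\nabla+A_\Phi)^2$ from
$C_0^\infty(\Omega_\lambda\setminus\{p\})$.

\begin{theorem}
There is $\lambda_0>0$ such that $\sigma(M_\lambda)=[1,\infty)$ for
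$0\le\lambda<\lambda_0$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{stab} with $A=A_\Phi$. The potential $A_\lambda$
is locally integrable and $u\in H_0^1(\Omega)$, so (\ref{criterion}) again implies
$M_\lambda\ge1$. Now $A_\lambda\to A_\Phi$ uniformly on compact subsets of
$\Omega\setminus\{p\}$. Hence $F_\lambda\to F$ for every rectangle whose boundary
avoids $p$, that is, $P$-almost everywhere. Thus
$\delta(A_\lambda)\to\delta(A_\Phi)$, which is positive by (\ref{deltaAB}). The
functions $\psi_n$ are constructed as before, since the field vanishes away from
$p$.
\end{proof}

\end{document}
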